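\documentclass[letterpaper,11pt,reqno]{amsart}
\usepackage[margin=3cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage{hyperref}

\numberwithin{equation}{section}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Proposition}{Proposition}[section]
\newtheorem{Lemma}{Lemma}[section]
\newtheorem{Condition}{Condition}[section]
\theoremstyle{remark}
\newtheorem{Remark}{Remark}[section]

\newcommand{\E}{\mathbb{E}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Cd}{\mathcal{C}_d}
\newcommand{\Law}{\mathcal{L}}
\newcommand{\Wass}{\mathcal{W}}
\newcommand{\Heavy}{\mathcal{H}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\avg}{\frac1n\sum_{i=1}^n}

\begin{document}

\title[A short proof for graphon mean field systems]{A short proof of the law of
large numbers for graphon mean field systems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
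We give a short proof of the law of large numbers of Bayraktar, Chakraborty and
Wu for diffusions that interact through graphs converging in the cut metric.
One coupling treats dense and not-so-dense graphs together. The cut norm is
handled by replacing the limiting state with a finitely valued random variable,
and sparsity is handled by the variance of a vertex degree. The proof uses no
approximation of the graphon or of the coefficients, no regularity of the
limiting laws, and no change of measure. Second moments suffice and the noise
may be degenerate. The stability theorem and the rates of convergence follow
from the same estimates.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}\label{sec:intro}

This paper concerns the large population limit of the $\R^d$-valued diffusions
\begin{align}
X_i^n(t) &= X_{i/n}(0)
 +\int_0^t \frac{1}{n\beta_n}\sum_{j=1}^n \xi_{ij}^n\,
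   b(X_i^n(s),X_j^n(s))\,ds \notag\\
&\quad+\int_0^t\Big(\sigma_0(X_i^n(s))
 +\frac{1}{n\beta_n}\sum_{j=1}^n \xi_{ij}^n\,\sigma(X_i^n(s),X_j^n(s))\Big)
 \,dB_{i/n}(s), \label{eq:intro}
\end{align}
where $i=1,\dots,n$. The coefficients are Lipschitz. The standard
$d$-dimensional Brownian motions $B_u$ and the initial states $X_u(0)$,
$u\in[0,1]$, are all independent. The weight $\xi_{ij}^n\in[0,1]$ has mean
$\beta_nG_n(i/n,j/n)$, where $\beta_n\in(0,1]$ measures sparsity and the step
graphons $G_n$ converge in the cut metric to a graphon $G$.

For $\xi_{ij}^n=\beta_n=1$ this is the classical mean field model, whose limit
is identified by coupling it with independent nonlinear diffusions
\cite{Sznitman}. Versions on random graphs were studied in
\cite{DGL,BBW,OR,Lucon}, among others. Bayraktar, Chakraborty and Wu \cite{BCW}
proved that the empirical measure of \eqref{eq:intro} converges to the averaged
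law of a graphon particle system, with no regularity assumption on $G$. Their
Theorem~3.1 treats dense graphs, with $\beta_n=1$ and $\sigma_0=0$. Their
Theorem~4.1 treats not-so-dense graphs, with $n\beta_n\to\infty$, $\sigma=0$,
and bounded $b$, $\sigma_0$ and $\sigma_0^{-1}$.

The proof in \cite{BCW} compares particle $i$ with the limiting particle of
label $i/n$. This calls for continuity of the limiting law in the label. The
theorem is therefore proved first for graphons with some continuity, and is
then extended by Lusin's theorem and a stability theorem. Both stages truncate
the coefficients and approximate them by polynomials, at the price of a moment
of order $2+\varepsilon$. The not-so-dense case needs, in addition, a Girsanov
transformation for every pair and every triple of particles. Separation of
variables by approximation reappears in later stability proofs \cite{BWZ,CP}.
Related limit theorems are known for oscillators on the circle \cite{BCN} and,
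in the setting of Fubini extensions, for coefficients that depend nonlinearly
on the neighborhood measure \cite{CDP,CT}.

The works closest to ours are \cite{LS} and \cite{ACCS}. Lacker and Soret
\cite{LS}, studying graphon games, describe the limit by one process that
carries a uniform random label, and they give player $i$ an independent label
that is uniform on the $i$-th subinterval of length $1/n$. Amini, Cao,
Cardaliaguet and Sulem \cite[Proposition~2.2]{ACCS} use such labels in a
synchronous coupling. \emph{The coupling below is theirs}, except that we must
also couple the initial states. Their model allows much more general
interactions than \eqref{eq:intro}, but their proposition assumes bounded
coefficients and uniformly elliptic noise, so it does not contain
\cite[Theorem~3.1]{BCW}. It rests on a limit theorem for the weighted empirical
measures of neighborhoods \cite[Lemma~2.4]{ACCS}, adapted from \cite{LS}. Sparse
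graphs are treated in \cite[Section~4]{ACCS} by a further comparison, between
the percolated system and its averaged version.

Our main result, Theorem~\ref{thm:LLN}, contains both laws of large numbers of
\cite{BCW}. The contribution is the proof, which needs neither a limit theorem
for neighborhood measures nor an intermediate particle system. The error in the
coupling has three parts, and each is bounded in a few lines.
\begin{enumerate}[(i)]
\item The error made by replacing $G_n$ with $G$ is a functional of one
square integrable random variable, the limiting state. This functional is
Lipschitz in $L^2$, uniformly in $n$, so the state may be assumed to take
finitely many values. The error is then a finite sum of terms bounded directly
by the cut norm (Lemma~\ref{lem:cut}).
\item The sampling error is a sum of orthogonal terms
(Lemma~\ref{lem:variance}), as in \cite{Sznitman}.
\item The Lipschitz error is bounded pathwise, so the dependence between the
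edges and the particles plays no role. The vertices of degree larger than
$2n\beta_n$ cost only the variance of a normalized degree
(Lemma~\ref{lem:degree}).
\end{enumerate}
Step (i) ends with the $L^\infty\to L^1$ bound that is also used in \cite{BCW};
see \cite[Lemma~8.11]{Lovasz}. Setting aside the vertices of large degree, as in
(iii), is a familiar device in the spectral theory of sparse random graphs
\cite{FO}. Beyond basic stochastic calculus, we quote only two textbook facts on
measurability, which are stated where they are used. No result of \cite{BCW},
\cite{LS} or \cite{ACCS} is assumed.

The same estimates give the stability theorem (Theorem~\ref{thm:stability}) and
the rates of convergence (Theorem~\ref{thm:rate}) of \cite{BCW}. They also
remove the extra moment and the invertibility of the diffusion coefficient,
allow interaction in the noise on not-so-dense graphs, and improve the rate
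there from $(n\beta_n)^{-1/q}$, $q>1$, to $(n\beta_n)^{-1}$. The not-so-dense
extensions overlap with \cite[Section~4]{ACCS}, and we claim no priority for
them.

\subsection{Organization}
Section~\ref{sec:limit} introduces the limiting system and states its
well-posedness and stability. Section~\ref{sec:particles} states the law of
large numbers and the rates. The corresponding proofs occupy
Sections~\ref{sec:limit-pf} and~\ref{sec:particles-pf}.

\subsection{Notation}
Throughout, $I=[0,1]$, the horizon $T<\infty$ is fixed, and measurable means
Borel. We write $\Cd$ for the space of continuous paths $[0,T]\to\R^d$ with the
uniform norm, and $\|x\|_{*,t}=\sup_{s\le t}|x(s)|$. Vectors and matrices carry
the Euclidean norm. The law of $X$ is $\Law(X)$, the space $\mathcal P(\Cd)$ of
probability measures has the weak topology, and $\Wass_2$ is the quadratic
Wasserstein distance over $\R^d$ or $\Cd$. The letter $\kappa$ denotes finite
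constants that never depend on $n$, on a particle or label, or on $t\in[0,T]$.

To treat drift and diffusion at once, we form the $d\times(1+d)$ matrices
\[
f(x,y)=\big(b(x,y),\sigma(x,y)\big),\qquad g(x)=\big(0,\sigma_0(x)\big),
\]
and put $Z_u(t)=(t,B_u(t))$. For $Z(t)=(t,B(t))$ with $B$ a Brownian motion,
and for progressively measurable $H$, the Cauchy--Schwarz and Doob inequalities
give
\begin{equation}\label{eq:doob}
\E\Big\|\int_0^\cdot H\,dZ\Big\|_{*,t}^2\le(2T+8)\int_0^t\E|H(s)|^2\,ds .
\end{equation}

\section{Graphon particle systems}\label{sec:limit}

A \emph{kernel} is a measurable function $W\colon I^2\to[-1,1]$, and a
\emph{graphon} is a symmetric nonnegative kernel. The cut norm is
\[
\|W\|_\square=\sup_{S,S'}\Big|\int_{S\times S'}W(u,v)\,du\,dv\Big|,
\]
where $S,S'$ range over the measurable subsets of $I$. The graphon particle
system of a graphon $G$ is
\begin{equation}\label{eq:limit}
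X_u(t)=X_u(0)+\int_0^t\Big(g(X_u(s))
 +\int_I\int_{\R^d}G(u,v)f(X_u(s),y)\,\mu_{v,s}(dy)\,dv\Big)\,dZ_u(s),
\end{equation}
for $u\in I$, where $\mu_{v,s}=\Law(X_v(s))$. We write $\mu_u=\Law(X_u)$ and
$\mu_u(0)=\Law(X_u(0))$. It is part of the definition of a solution that
$u\mapsto\mu_u$ is measurable and that $\sup_u\E\|X_u\|_{*,T}^2<\infty$.

\begin{Condition}\label{cond:standing}\leavevmode
\begin{enumerate}[(a)]
\item The initial laws $\mu_u(0)$ depend measurably on $u$, and
$\sup_u\E|X_u(0)|^2<\infty$.
\item For some $K<\infty$ and all $x,x',y,y'\in\R^d$,
\[
|f(x,y)-f(x',y')|\le K(|x-x'|+|y-y'|),\qquad |g(x)-g(x')|\le K|x-x'|.
\]
\end{enumerate}
\end{Condition}

\begin{Proposition}\label{prop:wellposed}
Under Condition~\ref{cond:standing}, the system \eqref{eq:limit} has a pathwise
unique solution.
\end{Proposition}

\subsection{Stability and regularity conditions}

The next theorem is \cite[Theorem~2.1(c)]{BCW}, with second moments only. It is
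a by-product of the argument and is not used in the law of large numbers.

\begin{Theorem}\label{thm:stability}
Assume Condition~\ref{cond:standing}. Let $G_n$ be graphons with
$\|G_n-G\|_\square\to0$, and let $\mu_u^{G_n}$ be the laws of the solution of
\eqref{eq:limit} with $G_n$ in place of $G$. Then
$\int_I\Wass_2(\mu_u^{G_n},\mu_u)^2\,du\to0$.
\end{Theorem}

The finite system reads its initial data at the points $i/n$, so some
regularity in the label is needed. Part (a) below serves this purpose. Part (b)
is needed only to compare $X_i^n$ with $X_{i/n}$.

\begin{Condition}\label{cond:cont}\leavevmode
\begin{enumerate}[(a)]
\item The map $u\mapsto\mu_u(0)$ is $\Wass_2$-continuous at almost every point
of $I$.
\item The graphon $G$ is continuous at almost every point of $I^2$.
\end{enumerate}
\end{Condition}

For rates we use the piecewise Lipschitz assumption of
\cite[Condition~2.3]{BCW}.

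\begin{Condition}\label{cond:lip}
The set $I$ is a union of finitely many intervals $I_1,\dots,I_N$ such that
$u\mapsto\mu_u(0)$ is $\Wass_2$-Lipschitz on each $I_k$ and $G$ is Lipschitz on
each $I_k\times I_l$.
\end{Condition}

\section{Mean-field particle systems on dense and not-so-dense graphs}
\label{sec:particles}

With $A_{ij}=\xi_{ij}^n/(n\beta_n)$, the system \eqref{eq:intro} reads
\begin{equation}\label{eq:particles}
X_i^n(t)=X_{i/n}(0)+\int_0^t\Big(g(X_i^n(s))
 +\sum_{j=1}^nA_{ij}f(X_i^n(s),X_j^n(s))\Big)\,dZ_{i/n}(s).
\end{equation}
For fixed $n$ its coefficients are Lipschitz with a nonrandom constant, so it
has a unique solution, and $\E\|X_i^n\|_{*,T}^2<\infty$. Put
$J_i=(\frac{i-1}{n},\frac in]$ and $[u]_n=\lceil nu\rceil/n$.

\begin{Condition}\label{cond:graph}\leavevmode
\begin{enumerate}[(a)]
\item Each $G_n$ is a graphon with $G_n(u,v)=G_n([u]_n,[v]_n)$, and
$\beta_n\in(0,1]$.
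\item The weights $\xi_{ij}^n=\xi_{ji}^n$, $1\le i\le j\le n$, take values in
$[0,1]$, are independent of each other and of $\{X_u(0),B_u:u\in I\}$, and
satisfy $\E\xi_{ij}^n=\beta_nG_n(i/n,j/n)$.
\item Either $\beta_n=1$ for all $n$ (the dense case), or $f$ is bounded (the
not-so-dense case).
\end{enumerate}
\end{Condition}

The following law of large numbers is proved in Section~\ref{sec:LLN-pf}.

\begin{Theorem}\label{thm:LLN}
Assume Conditions~\ref{cond:standing}, \ref{cond:cont}(a) and \ref{cond:graph},
and let $\|G_n-G\|_\square\to0$ and $n\beta_n\to\infty$. Then
\begin{equation}\label{eq:LLN}
\mu^n:=\avg\delta_{X_i^n}\longrightarrow\bar\mu:=\int_I\mu_u\,du
\quad\text{in $\mathcal P(\Cd)$, in probability.}
\end{equation}
If Condition~\ref{cond:cont}(b) holds as well, then
\begin{equation}\label{eq:L2}
\avg\E\|X_i^n-X_{i/n}\|_{*,T}^2\longrightarrow0 .
\end{equation}
\end{Theorem}

When the weights are sampled from $G$ itself, we obtain a rate; see
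Section~\ref{sec:rate-pf}.

\begin{Theorem}\label{thm:rate}
Assume Conditions~\ref{cond:standing}, \ref{cond:lip} and \ref{cond:graph}, with
$G_n(u,v)=G([u]_n,[v]_n)$. Then, for all $n$,
\begin{equation}\label{eq:rate}
\avg\E\|X_i^n-X_{i/n}\|_{*,T}^2\le\frac{\kappa}{n\beta_n}.
\end{equation}
In the dense case, moreover,
$\max_{i\le n}\E\|X_i^n-X_{i/n}\|_{*,T}^2\le\kappa/n$.
\end{Theorem}

\begin{Remark}
Condition~\ref{cond:graph}(b) allows both deterministic and Bernoulli weights.
Each part of Condition~\ref{cond:cont} follows from the corresponding part of
\cite[Condition~2.2]{BCW}; for (b), apply Fubini's theorem to the set of
discontinuities of $G$. Hence Theorems~3.1 and~3.2 of \cite{BCW} are the case
$\beta_n=1$, $\sigma_0=0$ of the results above, and Theorems~4.1 and~4.2 of
\cite{BCW} follow from the case $\sigma=0$ with $b$ bounded.
\end{Remark}

\section{Proofs for Section \ref{sec:limit}}\label{sec:limit-pf}

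Condition~\ref{cond:standing} is in force from now on. Let $(U,\zeta)$ have law
$du\,\mu_u(0)(dx)$ on $I\times\R^d$, let $B$ be an independent Brownian motion,
and put $Z(t)=(t,B(t))$. For a kernel $W$ and a square integrable $\R^d$-valued
random variable $V$ on the same space, define the deterministic function
\[
F[W,V](u,x)=\E\big[W(u,U)f(x,V)\big],\qquad (u,x)\in I\times\R^d .
\]
It is measurable, it is linear in $W$, and
\begin{equation}\label{eq:F}
\begin{aligned}
\big|F[W,V](u,x)-F[W,V'](u,x')\big|&\le K\big(|x-x'|+\E|V-V'|\big),\\
\big|F[W,V](u,x)\big|&\le|f(0,0)|+K\big(|x|+\E|V|\big).
\end{aligned}
\end{equation}

\subsection{Proof of Proposition \ref{prop:wellposed}}

We use the following standard fact. Let $h(t,u,x)$ be measurable and uniformly
Lipschitz in $x$, with $h(\cdot,\cdot,0)$ bounded. Then there is a measurable
\emph{solution map} $\Gamma\colon I\times\R^d\times\Cd\to\Cd$ such that, for any
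Brownian motion $B$ and any possibly random $(u,x)$ independent of $B$, the
unique solution of
\[
X(t)=x+\int_0^th(s,u,X(s))\,dZ(s)
\]
is $\Gamma(u,x,B)$. This is the functional representation of strong solutions
\cite[Theorem~21.14]{Kallenberg}, applied to the pair $(u,X)$, whose first
component is constant in time.

Consider the label-state equation
\begin{equation}\label{eq:Y}
Y(t)=\zeta+\int_0^t\Big(g(Y(s))+F[G,Y(s)](U,Y(s))\Big)\,dZ(s)
\end{equation}
in the Banach space of continuous processes adapted to $(U,\zeta,B)$ with
$\E\|Y\|_{*,T}^2<\infty$. By \eqref{eq:doob} and \eqref{eq:F}, its right side
defines a map $\Phi$ of this space into itself with
\[
\E\|\Phi Y-\Phi Y'\|_{*,t}^2\le\kappa\int_0^t\E\|Y-Y'\|_{*,s}^2\,ds .
\]
Some power of $\Phi$ is thus a contraction, and \eqref{eq:Y} has a unique
solution $Y$. We abbreviate
\[
F_t^W=F[W,Y(t)].
\]

Let $\Gamma$ be the solution map of $h(t,u,x)=g(x)+F_t^G(u,x)$. Set
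$X_u=\Gamma(u,X_u(0),B_u)$ and $\mu_u=\Law(X_u)$. Then $u\mapsto\mu_u$ is
measurable by Fubini's theorem, and $\sup_u\E\|X_u\|_{*,T}^2<\infty$ by
Gronwall's inequality. Since $Y=\Gamma(U,\zeta,B)$,
\begin{equation}\label{eq:lawY}
\Law(U,Y)=du\,\mu_u(dx).
\end{equation}
Hence $F_t^G(u,x)=\int_I\int_{\R^d}G(u,v)f(x,y)\,\mu_{v,t}(dy)\,dv$ for every
$(t,u,x)$, and $\{X_u\}$ solves \eqref{eq:limit}.

Conversely, let $\{X_u'\}$ be a solution with laws $\mu_u'$, and let $\Gamma'$
be the solution map of the coefficient that these laws produce in
\eqref{eq:limit}. The process $Y'=\Gamma'(U,\zeta,B)$ satisfies
$\Law(U,Y')=du\,\mu_u'(dx)$, so it solves \eqref{eq:Y}. Thus $Y'=Y$, the two
coefficients coincide, and $X_u'=X_u$ almost surely for each $u$. \qed

\subsection{The cut norm estimate}

The effect of a perturbation $W$ of the graphon will be measured by
\[
\Delta(W)=\int_0^T\E\big|F_t^W(U,Y(t))\big|^2\,dt .
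\]
Here $Y$ is always the solution of \eqref{eq:Y} for the limiting graphon $G$.

\begin{Lemma}\label{lem:cut}
If $W_n$ are kernels with $\|W_n\|_\square\to0$, then $\Delta(W_n)\to0$.
\end{Lemma}

\begin{proof}
Let $\rho_n(V)=\|F[W_n,V](U,V)\|_{L^2}$. By \eqref{eq:F},
\[
\rho_n(V)\le|f(0,0)|+2K\|V\|_{L^2},\qquad
|\rho_n(V)-\rho_n(V')|\le2K\|V-V'\|_{L^2}.
\]
Since $\Delta(W_n)=\int_0^T\rho_n(Y(t))^2\,dt$, the first bound and dominated
convergence reduce the lemma to showing that $\rho_n(V)\to0$ for each
$V\in L^2$. By the second bound we may assume that $V$ takes finitely many
values $x_1,\dots,x_m$. With $p_k(v)=\Prob(V=x_k\mid U=v)$ and
$(Wp)(u)=\int_IW(u,v)p(v)\,dv$, we then have
\[
F[W_n,V](U,V)=\sum_{k=1}^mf(V,x_k)\,(W_np_k)(U).
\]
The factors $f(V,x_k)$ are bounded, and
\[
\int_I|W_np_k|^2\,du\le\int_I|W_np_k|\,du\le2\|W_n\|_\square\longrightarrow0 .
\]
For the last inequality, split $I$ according to the sign of $W_np_k$ and write
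$p_k=\int_0^1\one_{\{p_k>r\}}\,dr$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:stability}}

Let $Y^n$ solve \eqref{eq:Y} with $G_n$ in place of $G$ and with the same
$(U,\zeta,B)$. By \eqref{eq:F}, the integrands in the equations for $Y^n$ and
$Y$ differ at time $s$ by at most
\[
2K|Y^n(s)-Y(s)|+K\E|Y^n(s)-Y(s)|+\big|F_s^{G_n-G}(U,Y(s))\big| .
\]
So \eqref{eq:doob} and Gronwall's inequality give
$\E\|Y^n-Y\|_{*,T}^2\le\kappa\Delta(G_n-G)$, which tends to zero by
Lemma~\ref{lem:cut}. By \eqref{eq:lawY}, the conditional law of $(Y^n,Y)$ given
$U=u$ is a coupling of $\mu_u^{G_n}$ and $\mu_u$ for almost every $u$. The
theorem follows. \qed

\section{Proofs for Section \ref{sec:particles}}\label{sec:particles-pf}

Condition~\ref{cond:graph} is now assumed as well. It gives
\begin{equation}\label{eq:A}
\E A_{ij}=\frac1nG_n\Big(\frac in,\frac jn\Big)\le\frac1n,\qquad
\E A_{ij}^2\le\frac{1}{n^2\beta_n}.
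\end{equation}

\subsection{Preliminary estimates}

We first construct the coupling, for fixed $n$. For measurable families of
pairs of probability measures on $\R^d$, optimal couplings for the quadratic
cost can be chosen measurably in the parameter \cite[Corollary~5.22]{Villani}.
Let $\pi_u$ be such a choice for $\mu_u(0)$ and $\mu_{[u]_n}(0)$. The
probability measure $n\one_{J_i}(u)\,du\,\pi_u(dy,dx)$ has $x$-marginal
$\mu_{i/n}(0)$. Enlarge the probability space and draw $(U_i,\zeta_i)$ from the
conditional law of $(u,y)$ given $x=X_{i/n}(0)$, using fresh independent
randomness for each $i$. Then
\begin{equation}\label{eq:eps}
\avg\E|X_{i/n}(0)-\zeta_i|^2=\epsilon_n
:=\int_I\Wass_2\big(\mu_u(0),\mu_{[u]_n}(0)\big)^2\,du .
\end{equation}
Define $Y_i=\Gamma(U_i,\zeta_i,B_{i/n})$, that is,
\begin{equation}\label{eq:Yi}
Y_i(t)=\zeta_i+\int_0^t\Big(g(Y_i(s))+F_s^G(U_i,Y_i(s))\Big)\,dZ_{i/n}(s).
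\end{equation}
The triples $(U_i,Y_i,X_{i/n})$ are independent of each other and of the matrix
$A$. Also $\Law(U_i,Y_i)=n\one_{J_i}(u)\,du\,\mu_u(dx)$. Therefore
$\E\|Y_i\|_{*,T}^2\le\kappa$ and, by \eqref{eq:lawY},
\begin{equation}\label{eq:mix}
\avg\Law(U_i,Y_i)=\Law(U,Y).
\end{equation}
Because this identity is exact, no Riemann sum over the labels has to be
controlled.

\begin{Lemma}\label{lem:variance}
For each $i$ and $t$, and for $V=Y_i(t)$ or $V=X_{i/n}(t)$,
\[
\E\Big|\sum_{j=1}^nA_{ij}f(V,Y_j(t))-F_t^{G_n}(i/n,V)\Big|^2
\le\frac{\kappa}{n\beta_n}.
\]
\end{Lemma}

\begin{proof}
Let $m_j(x)=\E[A_{ij}f(x,Y_j(t))]$. As $G_n(i/n,\cdot)$ is constant on each
$J_j$, \eqref{eq:A} and \eqref{eq:mix} give
$F_t^{G_n}(i/n,x)=\sum_jm_j(x)$. The expression to be bounded is thus
$\E|\sum_j\eta_j|^2$, where $\eta_j=A_{ij}f(V,Y_j(t))-m_j(V)$. Conditionally on
$(Y_i,X_{i/n})$, the $\eta_j$ are independent, and all except possibly $\eta_i$
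are centered. So they are orthogonal. Finally,
$\E|\eta_j|^2\le\kappa/(n^2\beta_n)$ by \eqref{eq:A} and the linear growth of
$f$.
\end{proof}

\begin{Lemma}\label{lem:degree}
Let $x_1,\dots,x_n,y_1,\dots,y_n$ be square integrable $\R^d$-valued random
variables, which may depend on $A$ in any way. Then
\[
\avg\E\Big|\sum_{j=1}^nA_{ij}\big(f(x_i,x_j)-f(y_i,y_j)\big)\Big|^2
\le\frac{16K^2}{n}\sum_{i=1}^n\E|x_i-y_i|^2+\frac{\kappa}{n\beta_n}.
\]
\end{Lemma}

\begin{proof}
Put $e_i=|x_i-y_i|$ and $z_{ij}=|f(x_i,x_j)-f(y_i,y_j)|\le K(e_i+e_j)$. Let
$D_i=\sum_jA_{ij}$ and $\Heavy=\{i:D_i>2\}$. In the dense case $D_i\le1$, so
$\Heavy$ is empty, and we set $M=0$. Otherwise we set $M=2\sup|f|$. In both
cases $z_{ij}\le M$ whenever $i$ or $j$ lies in $\Heavy$. The Cauchy--Schwarz
inequality in the rows $i\notin\Heavy$, and then the symmetry of $A$, give
\begin{align*}
\sum_i\Big(\sum_jA_{ij}z_{ij}\Big)^2
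&\le M^2\sum_{i\in\Heavy}D_i^2+2\sum_{i\notin\Heavy}\sum_jA_{ij}z_{ij}^2\\
&\le M^2\sum_{i\in\Heavy}(D_i^2+2D_i)
   +4K^2\sum_{i,j\notin\Heavy}A_{ij}(e_i^2+e_j^2)\\
&\le2M^2\sum_{i\in\Heavy}D_i^2+16K^2\sum_ie_i^2 .
\end{align*}
Since $\E D_i\le1$, we have $D_i\le2(D_i-\E D_i)$ when $D_i>2$. The entries in
a row of $A$ are independent, so \eqref{eq:A} yields
\[
\E\big[D_i^2\one_{\{D_i>2\}}\big]\le4\operatorname{Var}(D_i)
\le\frac{4}{n\beta_n}. \qedhere
\]
\end{proof}

These bounds combine as follows. Write $\hat G_n(u,v)=G([u]_n,v)$.

\begin{Lemma}\label{lem:main}
For every $n$,
\begin{align}
\avg\E\|X_i^n-Y_i\|_{*,T}^2
 &\le\kappa\Big(\epsilon_n+\frac{1}{n\beta_n}+\Delta(G_n-G)\Big),
 \label{eq:main1}\\
\avg\E\|X_{i/n}-Y_i\|_{*,T}^2
 &\le\kappa\big(\epsilon_n+\Delta(\hat G_n-G)\big). \label{eq:main2}
\end{align}
\end{Lemma}

\begin{proof}
We omit the time argument $s$ of the processes. Since
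$F_s^{G_n}(U_i,\cdot)=F_s^{G_n}(i/n,\cdot)$, the integrand in
\eqref{eq:particles} minus the integrand in \eqref{eq:Yi} equals
\begin{align*}
&\big[g(X_i^n)-g(Y_i)\big]
 +\sum_jA_{ij}\big[f(X_i^n,X_j^n)-f(Y_i,Y_j)\big]\\
&\qquad+\Big[\sum_jA_{ij}f(Y_i,Y_j)-F_s^{G_n}(i/n,Y_i)\Big]
 +F_s^{G_n-G}(U_i,Y_i).
\end{align*}
Take mean squares and average over $i$. The first term is handled by the
Lipschitz property of $g$, the second by Lemma~\ref{lem:degree}, and the third
by Lemma~\ref{lem:variance}. By \eqref{eq:mix}, the fourth contributes exactly
$\E|F_s^{G_n-G}(U,Y(s))|^2$. By \eqref{eq:doob} and \eqref{eq:eps}, the bounded
function $\varphi(t)=\avg\E\|X_i^n-Y_i\|_{*,t}^2$ therefore satisfies
\[
\varphi(t)\le\kappa\Big(\epsilon_n+\frac1{n\beta_n}+\Delta(G_n-G)\Big)
 +\kappa\int_0^t\varphi(s)\,ds ,
\]
and Gronwall's inequality gives \eqref{eq:main1}.

The integrand in the equation for $X_{i/n}$ is
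$g(X_{i/n})+F_s^{\hat G_n}(U_i,X_{i/n})$, because $[U_i]_n=i/n$. By
\eqref{eq:F}, it differs from the integrand in \eqref{eq:Yi} by at most
\[
2K|X_{i/n}-Y_i|+\big|F_s^{\hat G_n-G}(U_i,Y_i)\big| .
\]
Now \eqref{eq:doob}, \eqref{eq:eps}, \eqref{eq:mix} and Gronwall's inequality
give \eqref{eq:main2}.
\end{proof}

\subsection{Proof of Theorem \ref{thm:LLN}}\label{sec:LLN-pf}

Condition~\ref{cond:cont}(a) and bounded convergence give $\epsilon_n\to0$, and
Lemma~\ref{lem:cut} gives $\Delta(G_n-G)\to0$. So the left side of
\eqref{eq:main1} tends to zero. Let $\psi\colon\Cd\to\R$ be bounded and
$L$-Lipschitz. The variables $\psi(Y_i)$ are independent, and their average has
mean $\int\psi\,d\bar\mu$ by \eqref{eq:lawY} and \eqref{eq:mix}. Hence
\[
\E\Big|\int\psi\,d\mu^n-\int\psi\,d\bar\mu\Big|
\le\frac Ln\sum_{i=1}^n\E\|X_i^n-Y_i\|_{*,T}+\frac{\sup|\psi|}{\sqrt n}
\longrightarrow0 .
\]
Every weak neighborhood of $\bar\mu$ contains one defined by finitely many such
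functions $\psi$. This proves \eqref{eq:LLN}.

Under Condition~\ref{cond:cont}(b), $\hat G_n\to G$ almost everywhere, hence in
$L^1(I^2)$ and in the cut norm. Thus $\Delta(\hat G_n-G)\to0$ by
Lemma~\ref{lem:cut}, and \eqref{eq:L2} follows from \eqref{eq:main1} and
\eqref{eq:main2}. \qed

\subsection{Proof of Theorem \ref{thm:rate}}\label{sec:rate-pf}

For any kernel $W$, the Cauchy--Schwarz inequality gives
\begin{equation}\label{eq:CS}
|F_t^W(u,x)|^2\le\kappa(1+|x|^2)\int_IW(u,v)^2\,dv .
\end{equation}
By \eqref{eq:lawY} and the uniform second moments of the $\mu_u$, it follows
that $\Delta(W)\le\kappa\|W\|_{L^2(I^2)}^2$. All but at most $2N$ of the cells
$J_j$ lie inside one of the intervals $I_k$ of Condition~\ref{cond:lip}.
Therefore
\begin{equation}\label{eq:grid}
\epsilon_n\le\frac\kappa n,\qquad
\sup_{u\in I}\int_I|G(u,[v]_n)-G(u,v)|^2\,dv\le\frac\kappa n .
\end{equation}
As $G$ is symmetric, the second bound shows that both $G_n-\hat G_n$ and
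$\hat G_n-G$ have squared $L^2$ norm at most $\kappa/n$. The right sides of
\eqref{eq:main1} and \eqref{eq:main2} are thus at most $\kappa/(n\beta_n)$,
which proves \eqref{eq:rate}.

In the dense case, fix $i$. The processes $X_i^n$ and $X_{i/n}$ start at the
same point, and the difference of their integrands at time $s$ is
\begin{align*}
&\big[g(X_i^n)-g(X_{i/n})\big]
 +\sum_jA_{ij}\big[f(X_i^n,X_j^n)-f(X_{i/n},Y_j)\big]\\
&\qquad+\Big[\sum_jA_{ij}f(X_{i/n},Y_j)-F_s^{G_n}(i/n,X_{i/n})\Big]
 +F_s^{G_n-G}(i/n,X_{i/n}).
\end{align*}
Since $A_{ij}\le1/n$, the first line has norm at most
$2K|X_i^n-X_{i/n}|+\frac Kn\sum_j|X_j^n-Y_j|$, and the last average has mean
square at most $\kappa/n$ by the bound just obtained for \eqref{eq:main1}. The
two terms in the second line have mean square at most $\kappa/n$, the first by
Lemma~\ref{lem:variance} and the second by \eqref{eq:CS} and \eqref{eq:grid}.
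Then \eqref{eq:doob} and Gronwall's inequality give
$\E\|X_i^n-X_{i/n}\|_{*,T}^2\le\kappa/n$, uniformly in $i$. \qed

\end{document}
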